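# The sterile neutrino solution of the $B$-physics anomalies at two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

A leptoquark coupled to a sterile neutrino can explain the excess in $B\to D^{(*)}\tau\nu$. The Dirac neutrino mass that it induces has been estimated at $10^{-3}$ eV and neglected. We calculate this mass in closed form for the scalar $S_1$ and the vector $U_1$, and find that it is not suppressed by the leptoquark mass. For a 1.5 TeV mediator fitting the anomaly it is at least 1.8 eV ($S_1$) or 1.1 eV ($U_1$), at whatever scale the neutrino Yukawa coupling and the left-handed leptoquark couplings are set to zero. This removes the sub-eV sterile neutrino, which was the only option left to the minimal models in a standard cosmology. We then describe a version that survives. In it $S_1$ couples to two Dirac sterile neutrinos near 0.6 GeV, fits $R(D^{(*)})$, and enhances $B\to K+\text{invisible}$ with no one-loop contribution to $B_s$ mixing. The sterile neutrinos decay before nucleosynthesis, and we estimate that SHiP can test this scenario.

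## 1 Introduction

The anomalies in semileptonic $B$ decays have changed since 2018. The ratios $R(K^{(*)})$ now agree with the Standard Model (SM) [1]. Belle II has found $\mathcal B(B^+\to K^++\text{inv})=(2.3\pm0.7)\times10^{-5}$, about five times the SM value [2]. The charged-current excess persists, with $R(D)=0.358\pm0.024$ and $R(D^*)=0.281\pm0.011$ against the predictions $0.296\pm0.004$ and $0.254\pm0.005$ [3].

One explanation of this excess is a decay into a sterile neutrino $N_R$ [4–7], through the operator

$$\mathcal L=C\,(\bar c_R\gamma_\mu b_R)(\bar\tau_R\gamma^\mu N_R)+\text{h.c.}\tag{1}$$

For a light $N_R$ both ratios are multiplied by $1+\delta_D$. Fitting the values above, with an experimental correlation of about $-0.37$, gives

$$\delta_D=\left|\frac{Cv^2}{2V_{cb}}\right|^2=0.14\pm0.035,\qquad |C|\simeq0.52\ \text{TeV}^{-2},\tag{2}$$

where $v=246$ GeV and $|V_{cb}|=0.042$. At tree level the operator can come from a $W'\sim(\mathbf 1,\mathbf 1,1)$, a vector leptoquark (LQ) $U_1\sim(\mathbf 3,\mathbf 1,2/3)$, or a scalar LQ $S_1\sim(\bar{\mathbf 3},\mathbf 1,1/3)$.

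Azatov, Barducci, Ghosh, Marzocca and Ubaldi [7] used the two LQs to combine $R(D^{(*)})$ with the neutral-current anomalies of the time. For $S_1$ they found a tension with $B_s$ mixing. They also concluded that the minimal models, which address only $R(D^{(*)})$, are consistent with neutrino physics and cosmology if $N_R$ is lighter than an eV. More recently, Bečirević, Fajfer, Košnik and Pavičić [8] used $S_1$ and one sterile neutrino to combine $R(D^{(*)})$ with the Belle II excess. Their model again contributes to $B_s$ mixing.

The viability of a light $N_R$ rests on an estimate of the $\nu_\tau$–$N_R$ Dirac mass induced at two loops. It was made for the $W'$ in Refs. [4,5] and carried over to the LQs in Ref. [7] (see also [6]):

$$m_D^{\rm est}\sim\frac{g^2\,C\,m_bm_cm_\tau V_{cb}}{2(16\pi^2)^2}\sim10^{-3}\ \text{eV}.\tag{3}$$

We show that this misses the leading term for a LQ of mass $M$. The neutrino Yukawa coupling has dimension four, so LQ loops generate it with no factor of $1/M^2$. Our main result is that the induced mass is

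$$|m_D|=m_0\,P_{S,U}(\ell),\qquad m_0=\frac{6\,|C|M^2\,y_by_cy_\tau|V_{cb}|}{(16\pi^2)^2}\,\frac v{\sqrt2},\tag{4}$$

$$P_S(\ell)=\frac12(\ell+2)^2+\frac12+\frac{\pi^2}6,\qquad P_U(\ell)=\frac{3P_S(\ell)-1}4.\tag{5}$$

Here $\ell=\ln(\mu^2/M^2)$, and $\mu$ is the $\overline{\rm MS}$ scale at which the neutrino Yukawa coupling and the left-handed LQ coupling vanish. The prefactor $m_0$ is $6M^2/m_W^2$ times the expression in Eq. (3). Neither polynomial has a real zero, so no choice of $\mu$ removes the effect.

Related loops are known in other settings. Babu and Julio obtained two-loop Majorana masses with the same chain of fermion masses from mixed LQs [9]. Dirac masses arise at two loops from $W_L$–$W_R$ mixing [10], and at one loop from LQs with left-handed couplings [11]. Neutrino masses have been used to constrain $\beta$ decay [12] and $b\to s\nu\nu$ operators [13]. To our knowledge, Eqs. (4) and (5) and their consequences for $R(D^{(*)})$ are new.

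In Sec. 2 we define the models and show that a second sterile neutrino removes the $B_s$ mixing constraint on $S_1$. Sec. 3 summarises the collider limits. The two-loop mass is derived in Sec. 4, and its cosmological consequences in Sec. 5. We conclude in Sec. 6. The loop integrals are evaluated in the Appendix.

## 2 Simplified models and flavour observables

By a *minimal model* we mean one LQ, one field $N_R$ with an arbitrary Majorana mass, and only the two couplings that generate Eq. (1). Its neutrino Yukawa coupling and left-handed LQ couplings are zero at some scale. These are the models used in Ref. [7] for $R(D^{(*)})$ alone.

### 2.1 Vector LQ $U_1$

The minimal interactions are

$$\mathcal L=U_1^\mu\left(g^u\,\bar c_R\gamma_\mu N_R+g^d\,\bar b_R\gamma_\mu\tau_R\right)+\text{h.c.},\qquad |C|=\frac{|g^ug^d|}{M^2}.\tag{6}$$

The muon couplings added in Ref. [7] lower $R(K^{(*)})$, and are no longer supported by the data. Since $U_1$ does not couple down-type quarks to neutral leptons, it cannot give $b\to s+\text{inv}$ at tree level. We therefore consider it only as an explanation of $R(D^{(*)})$.

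### 2.2 Scalar LQ $S_1$

For any number of sterile neutrinos $N_n$ we take

$$\mathcal L=S_1\Big(\lambda_{c\tau}\,\overline{c_R^c}\,\tau_R+\sum_n\big(\lambda_{bn}\,\overline{b_R^c}+\lambda_{sn}\,\overline{s_R^c}\big)N_{Rn}\Big)+\text{h.c.}\tag{7}$$

We regard $\lambda_b$ and $\lambda_s$ as vectors in sterile flavour space. Tree-level exchange gives $|C|=|\lambda_{c\tau}||\lambda_b|/2M^2$, together with

$$\mathcal L\supset\sum_{m,n}\frac{\lambda_{sm}^*\lambda_{bn}}{2M^2}\,(\bar s_R\gamma_\mu b_R)(\bar N_{Rm}\gamma^\mu N_{Rn})+\text{h.c.}\tag{8}$$

The SM coefficient for each active flavour has modulus $C_\nu=g^4|V_{tb}V_{ts}|X_t/(16\pi^2m_W^2)\simeq1.07\times10^{-8}\ \text{GeV}^{-2}$, with $X_t\simeq1.47$ [14]. The sterile and active channels do not interfere. For negligible sterile masses, the $B\to K$ and $B\to K^*$ rates are both multiplied by $1+\delta_\nu$, where

$$\delta_\nu=\frac{|\lambda_s|^2|\lambda_b|^2}{12M^4C_\nu^2}.\tag{9}$$

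The Belle limit $\mathcal B(B\to K^*\nu\nu)<2.7\times10^{-5}$ [15] then requires $\delta_\nu\lesssim2$.

The box diagram for $B_s$ mixing depends on a different combination of couplings. Relative to the SM amplitude it is [7,8]

$$h=\frac{m_W^2}{g^4S_0M^2}\left(\frac{\sum_n\lambda_{sn}^*\lambda_{bn}}{V_{tb}V_{ts}^*}\right)^2,\qquad S_0\simeq2.3.\tag{10}$$

Define $\cos\chi=|\lambda_s^\dagger\lambda_b|/(|\lambda_s||\lambda_b|)$. Combining Eqs. (9) and (10), the CKM elements cancel:

$$|h|=\frac{12\,g^4X_t^2M^2}{(16\pi^2)^2S_0\,m_W^2}\,\delta_\nu\cos^2\chi\simeq0.05\,\delta_\nu\cos^2\chi\left(\frac M{2\ \text{TeV}}\right)^2.\tag{11}$$

With one sterile neutrino $\cos\chi=1$. A value $\delta_\nu=2$ then shifts the mixing amplitude by 10% at $M=2$ TeV, whereas the SM prediction has an uncertainty of about 4% and agrees with experiment [16].

With two sterile neutrinos we can choose

$$\lambda_b=(\lambda_{b1},0),\qquad\lambda_s=(0,\lambda_{s2}).\tag{12}$$

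The decay $b\to sN_2\bar N_1$ is unaffected, while $h=0$. The one-loop $b\to s$ penguins are proportional to $\lambda_s^\dagger\lambda_b$ and vanish too. The same decoupling is familiar for flavour-violating pairs of active neutrinos.

This structure is protected by two approximate symmetries. The first gives charge $+1$ to the third quark generation and $-1$ to $N_1$. The second gives charge $+1$ to the second quark generation and $-1$ to $N_2$ and the $\tau$ lepton fields. Among the dimensionless couplings, only CKM mixing and the small neutrino Yukawa couplings break them.

For reasons given in Sec. 5 we use the benchmark

$$M=2\ \text{TeV},\quad\lambda_{c\tau}=2.0,\quad\lambda_{b1}=2.6,\quad\lambda_{s2}=0.08,\quad m_1=0.6\ \text{GeV},\quad m_2=0.7\ \text{GeV}.\tag{13}$$

For sterile masses near 0.6 GeV, phase space raises the required $b\to c$ and $b\to s$ coefficients by factors of about 1.25 and 1.1 (Tables I and II of Ref. [8]). The benchmark therefore gives $\delta_D\simeq0.14$ and $\delta_\nu\simeq1.6$. It respects the $K^*$ limit and brings the $B^+\to K^+$ rate within $2\sigma$ of the Belle II measurement. With a single sterile neutrino, couplings of the same size would give $|h|\simeq0.1$.

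## 3 Collider searches

Pair-production searches require $M\gtrsim1.5$ TeV [8,17]. We use this value as a reference for the induced mass, which grows with $M$ at fixed $\delta_D$.

The coupling $\lambda_{s2}$ is too small to matter at the LHC. The benchmark thus has the signatures of the model in Ref. [8], and lies in the region found there to be allowed by $\tau\tau$ and $\tau\nu$ searches. It has $|Cv^2/2V_{cb}|=0.47$, below the mono-$\tau$ bound of 0.51 used in Ref. [18] for a 2 TeV LQ.

The recent ATLAS search in $\tau\nu+b$ [17] is interpreted for a left-handed $U_1$, and may constrain this benchmark further. We have not recast it.

## 4 Neutrino masses and decays

We match onto the effective Yukawa coupling $y_\nu^{\rm eff}$, with $m_D=y_\nu^{\rm eff}v/\sqrt2$. At leading power in $v^2/M^2$, all SM masses and external momenta can be set to zero. The neglected terms are of relative order $v^2/M^2$ up to logarithms, and include Eq. (3).

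We work in Euclidean space with $d=4-2\epsilon$, and define

$$\kappa=\frac1{16\pi^2},\qquad Y=y_by_cy_\tau V_{cb}.$$

Only one product of couplings enters at two loops. Its phase can be absorbed into $N_R$, so we take all couplings real.

An open fermion line with vertices $V$ contributes $V-VGV+VGVGV-\dots$ to the effective action, where $G=-i\,\gamma\!\cdot\!p/p^2$. Three integrals will appear:

$$B(k^2)=\int_l\frac1{l^2(k+l)^2},\qquad J=\int_k\frac1{k^2(k^2+M^2)},\qquad I=\int_k\frac{B(k^2)}{k^2(k^2+M^2)}.\tag{14}$$

The Appendix shows that $J=\kappa(1/\epsilon+1+\ell)+O(\epsilon)$, and that

$$I-\frac{\kappa J}\epsilon=\kappa^2\left[-\frac1{2\epsilon^2}+\frac1{2\epsilon}+P_S(\ell)\right]+O(\epsilon).\tag{15}$$

### 4.1 The two-loop mass for $S_1$

Let $u^c,d^c,e^c,n$ be the left-handed Weyl fields conjugate to $c_R,b_R,\tau_R,N_R$. With $A\!\cdot\!B=\epsilon^{ij}A_iB_j$, the relevant terms are

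$$\begin{aligned}-\mathcal L={}&y_bH^\dagger Qd^c+y_c(Q\!\cdot\!H)u^c+y_\tau H^\dagger Le^c+y_\nu(L\!\cdot\!H)n\\&+a\,S_1^*d^cn+b\,S_1^*u^ce^c+q\,S_1(Q\!\cdot\!L)+\text{h.c.}\end{aligned}\tag{16}$$

Here $|a|=|\lambda_{bN}|$ and $|b|=|\lambda_{c\tau}|$. The doublet in the $y_b$ term contains $b_L$, and the doublet in the $y_c$ and $q$ terms contains $c_L$. A propagator joining the two gives a factor $V_{cb}$.

Both $y_\nu$ and $q$ are needed as counterterms. The chain $Q\to u^c\to e^c\to L$, closed by a Higgs propagator, corrects $q$ by $-b\,y_cy_\tau\int_l1/l^4$. This requires

$$\delta q=\kappa\,b\,y_cy_\tau/\epsilon.\tag{17}$$

The chain $n\to d^c\to Q\to L$, closed by an $S_1$ propagator, corrects $y_\nu$ by

$$\Delta y_\nu^{(1)}=3\,a\,q\,y_bV_{cb}\,J.\tag{18}$$

The factor 3 is the colour sum. The minus sign from the two fermion propagators cancels the one in $H\!\cdot\!L=-L\!\cdot\!H$.

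For $q=0$, the only path from $n$ to $L$ at two loops is

$$n\to d^c\to Q\to u^c\to e^c\to L.$$

The LQ, with momentum $k$, joins the first and fourth vertices. A Higgs propagator, with momentum $l$, leaves the $\tau$ vertex and ends on one of the two quark Yukawa vertices. There are therefore two diagrams:

| Higgs line ends at | Momenta of $d^c,Q,u^c,e^c$ | $SU(2)_L$ factor |
|---|---|---|
| charm vertex | $k,\ k,\ k+l,\ l$ | $-L\!\cdot\!H$ |
| bottom vertex | $k,\ k+l,\ k+l,\ l$ | $+L\!\cdot\!H$ |

In each diagram, two adjacent fermion propagators have equal momenta and combine into a scalar. The sum is

$$\Delta y_\nu^{(2)}=3abY\int_k\int_l\frac{k\!\cdot\!l-(k+l)\!\cdot\!l}{k^2\,(k+l)^2\,l^4\,(k^2+M^2)}=-3abY\,I.\tag{19}$$

Inserting the counterterm (17) in Eq. (18) adds $3abY\kappa J/\epsilon$. By Eq. (15), the remaining poles do not depend on $\ell$ and are absorbed into $y_\nu$. We obtain

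$$y_\nu^{\rm eff}=y_\nu(\mu)+3\kappa\,a\,q(\mu)\,y_bV_{cb}\,(1+\ell)-3\kappa^2\,ab\,Y\,P_S(\ell).\tag{20}$$

Setting $y_\nu(\mu)=q(\mu)=0$ and $|ab|=2M^2|C|$ gives Eq. (4).

As a check, $y_\nu^{\rm eff}$ must not depend on $\mu$. This requires

$$\frac{dq}{d\ln\mu}\supset2\kappa\,b\,y_cy_\tau,\qquad\frac{dy_\nu}{d\ln\mu}\supset-6\kappa\,a\,q\,y_bV_{cb}+6\kappa^2abY.\tag{21}$$

These terms agree with the general Yukawa beta function [19]. In that result, the one-loop vertex term $Y^bY^{a\dagger}Y^b$ and the crossed two-loop term $Y^cY^{b\dagger}Y^aY^{c\dagger}Y^b$ both have coefficient 2.

Resumming large logarithms does not weaken the bound. Suppose that $y_\nu=q=0$ at a scale $\Lambda\geq M$, and choose signs so that the other couplings are positive. The multiplicative terms omitted from Eq. (21) supply only positive integrating factors. Running down from $\Lambda$ therefore gives first $q\leq0$ and then $y_\nu\leq0$. At $\mu=M$ all three terms of Eq. (20) have the same sign, so $|m_D|\geq m_0P_S(0)$.

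### 4.2 The two-loop mass for $U_1$

The vector vertices are $i\gamma_\mu g^{u,d}$, and the unitary-gauge propagator can be written as

$$D_{\mu\nu}(k)=\frac{\Pi_{\mu\nu}}{k^2+M^2}+\frac{k_\mu k_\nu}{M^2k^2},\qquad\Pi_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}.\tag{22}$$

The second term gives scaleless integrals, which vanish.

The path is now $N_R\to c_R\to Q\to b_R\to\tau_R\to L$. The two Higgs contractions again have opposite $SU(2)_L$ signs, and the same momentum routings as before. Their sum is

$$\Delta y_\nu^{(2)}=-3g^ug^dY\int_k\int_l\frac{(\gamma\!\cdot\!l)\gamma_\mu(\gamma\!\cdot\!l)\gamma_\nu\,\Pi_{\mu\nu}}{k^2\,(k+l)^2\,l^4\,(k^2+M^2)}=3g^ug^dY\,\frac{d-1}2\,I.\tag{23}$$

The last step uses the tensor integral in Eq. (A.5).

The subdivergence renormalises the left-handed coupling $g^qU_1^\mu\bar Q\gamma_\mu L$, where $Q$ now contains $b_L$. Under the integral, $(\gamma\!\cdot\!l)\gamma_\mu(\gamma\!\cdot\!l)\to(2/d-1)\,l^2\gamma_\mu$, so the counterterm is $\delta g^q=-\kappa g^dy_by_\tau/2\epsilon$. The one-loop graph containing $g^q$ equals $3(d-1)g^qg^uy_cV_{cb}J$.

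The two-loop terms thus combine into $3g^ug^dY\,\frac{d-1}2\,(I-\kappa J/\epsilon)$. Multiplying Eq. (15) by $(3-2\epsilon)/2$ and subtracting the poles gives

$$y_\nu^{\rm eff}=y_\nu(\mu)+3\kappa\,g^q(\mu)\,g^uy_cV_{cb}\,(1+3\ell)+3\kappa^2g^ug^dY\,\frac{3P_S(\ell)-1}2.\tag{24}$$

With $|g^ug^d|=M^2|C|$, this establishes the second polynomial in Eq. (5).

Unlike $S_1$, the vector needs an ultraviolet completion. Eq. (24) is the result in the simplified model, and corresponds to the Landau-gauge $U_1$ diagrams of a gauge completion. Other states in the completion can add model-dependent terms.

For a $W'$ the quarks form a closed loop, which mixes the $W'$ with a Higgs field and is proportional to $k_\mu$. It vanishes against $\Pi_{\mu\nu}$. The simplified $W'$ model, for which Eq. (3) was devised, therefore has no such leading term.

### 4.3 Size of the induced mass

At the TeV scale $y_b\simeq1.33\times10^{-2}$, $y_c\simeq3.0\times10^{-3}$ and $y_\tau\simeq1.03\times10^{-2}$ [20]. Eqs. (2) and (4) then give

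$$m_0\simeq0.84\ \text{eV}\,\sqrt{\frac{\delta_D}{0.14}}\left(\frac M{1.5\ \text{TeV}}\right)^2.\tag{25}$$

At these reference values, the two-loop masses are:

| Scale at which $y_\nu$ and $q$ (or $g^q$) vanish | $S_1$ | $U_1$ |
|---|---|---|
| minimum over all scales, at $\mu=M/e$ | 1.8 eV | 1.1 eV |
| $\mu=M$ | 3.5 eV | 2.4 eV |
| $\mu=10M$ | 20 eV | 15 eV |

All are at least a thousand times the value quoted in Eq. (3).

No entry of a mass matrix can exceed its largest singular value. If all four neutrino masses lie below the KATRIN limit of 0.45 eV [21], then $|m_D|<0.45$ eV. For $M\geq1.5$ TeV and $\mu\geq M$, this implies

$$\delta_D<2.3\times10^{-3}\quad(S_1),\qquad\delta_D<5\times10^{-3}\quad(U_1).\tag{26}$$

The mono-$\tau$ bound of Sec. 3 corresponds to $\delta_D<0.26$, and the anomaly requires $\delta_D\simeq0.14$.

The mass cannot be forbidden by a symmetry, since $abY$ and $g^ug^dY$ transform exactly like $y_\nu$. It can be cancelled by adjusting $y_\nu$ or the left-handed coupling. For $S_1$, reaching $|m_D|<0.1$ eV takes a 3% cancellation for couplings specified at $M$, and a 0.5% cancellation for couplings specified at $10M$.

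The constant terms in Eq. (5) depend on the subtraction scheme. The $\ell^2$ terms, which force the cancellation to be readjusted from one scale to another, do not.

### 4.4 Dirac sterile neutrinos

A large $m_D$ is harmless if lepton number is conserved. Following the inverse see-saw construction [22] used in Ref. [7], we give each $N_{Rn}$ in Eq. (12) a left-handed singlet partner and a Dirac mass $m_n$.

The mass matrix then has five left-handed rows and two right-handed columns. Three neutrinos remain massless to all orders, whatever the size of $m_D$. Their observed masses can come from a separate, small violation of lepton number.

The heavy states mix with $\nu_\tau$ through $\theta_n\simeq m_{Dn}/m_n$. The channels $3\nu$, $\nu e^+e^-$ and $\nu\pi^0$ give [23]

$$\Gamma_n\simeq G_F^2\theta_n^2m_n^3\left[\frac{1.13\,m_n^2}{192\pi^3}+\frac{f_\pi^2}{32\pi}\left(1-\frac{m_\pi^2}{m_n^2}\right)^2\right],\qquad f_\pi=130\ \text{MeV}.\tag{27}$$

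We complete the benchmark with $\theta_1^2=\theta_2^2=10^{-8}$, which gives lifetimes of about 0.010 s and 0.006 s. The corresponding Dirac masses are 60 keV and 70 keV. They exceed the radiative contribution by three orders of magnitude, so no cancellation is needed.

## 5 Cosmology of $N_R$

We assume a standard radiation-dominated history starting above a few GeV. The operator in Eq. (1) then keeps $N_R$ in equilibrium down to about 300 MeV. Ref. [7] finds a yield $n/s\gtrsim8\times10^{-3}$, with at most about 60 entropy degrees of freedom at decoupling.

### 5.1 The minimal models

Consider an arbitrary symmetric mass matrix $\mathcal M$ for $(\nu_e,\nu_\mu,\nu_\tau,N_R^c)$, with $\mathcal M_{\tau N}=m_D$. Oscillation data and KATRIN require three of its eigenstates to be lighter than $m_l=0.45$ eV.

Write $\mathcal M_{\tau N}=\sum_im_iU_{\tau i}^*U_{Ni}^*$. The Cauchy–Schwarz inequality bounds the sum over the three light states by $m_l$. With $\sin2\theta\equiv2|U_{\tau4}U_{N4}|$, it follows that

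$$m_4\sin2\theta\geq2\left(|m_D|-m_l\right).\tag{28}$$

We take the weakest entry of the table in Sec. 4.3 and lower $\delta_D$ by $2\sigma$. This still gives $|m_D|\geq0.8$ eV, and hence

$$m_4\geq0.8\ \text{eV},\qquad m_4\sin2\theta\geq0.7\ \text{eV}.\tag{29}$$

There are two mass ranges to consider.

**Below 60 eV.** Eq. (29) implies $\Delta m^2\sin^42\theta\geq6.6\times10^{-5}\ \text{eV}^2$. In the two-flavour approximation, oscillations populate the sterile state according to [24]

$$\Delta m^2\sin^42\theta=1.74\times10^{-5}\ \text{eV}^2\,\ln^2(1-\Delta N_{\rm eff}).\tag{30}$$

This gives $\Delta N_{\rm eff}\geq0.85$. Entropy release after production lowers the value near 60 eV, but by less than a factor of two. The primordial abundances exclude such a contribution [25]. The value $\Delta N_{\rm eff}\simeq0.13$ of Ref. [7] applies only when the mixing is negligible, and Eq. (29) shows that it is not.

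**From 60 eV to 1 GeV.** This range was already known to be problematic [6,7], and we check that the larger mixing does not rescue it. A stable relic would exceed the dark matter density, since $\Omega h^2\gtrsim0.12\,(m_4/60\ \text{eV})$. It starts to dominate the energy density at $T\simeq\frac43m_4\,n/s$, that is, at a time

$$t_d\sim10^4\ \text{s}\left(\frac{\rm MeV}{m_4}\right)^2.$$

Its lifetime for decay into three neutrinos is

$$\tau=\frac{96\pi^3}{G_F^2m_D^2m_4^3}\simeq1.4\times10^{12}\ \text{s}\left(\frac{100\ \text{eV}}{m_D}\right)^2\left(\frac{\rm MeV}{m_4}\right)^3.\tag{31}$$

For $M\lesssim2$ TeV and $\mu\lesssim100M$, Eq. (4) gives $|m_D|\lesssim100$ eV. Then $\tau\gtrsim10^5t_d$ and $\tau\gtrsim10^3$ s throughout the range. Hadronic channels shorten the lifetime by about an order of magnitude at most, and the radiative width estimated in Refs. [5,7] is smaller. The relic would dominate the Universe during or after nucleosynthesis, which is excluded.

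Heavier sterile neutrinos need values of $C$ above the mono-$\tau$ bound [18]. The minimal LQ models therefore have no viable sterile mass in a standard cosmology.

Our calculation also bears on the 1 keV dark matter candidate of Ref. [7], which relies on late entropy injection. For $S_1$ with $\mu=10M$, it generates an active neutrino mass $m_D^2/m_4\simeq0.4$ eV, well above cosmological limits. For $\mu\simeq M$ this contribution is acceptable. The outcome then depends on the direct $N_R\to\nu\gamma$ amplitude, which we have not calculated.

### 5.2 The surviving model and beam dumps

Sterile neutrinos heavier than the pion are compatible with nucleosynthesis if their lifetime is below about 0.02 s [26]. Both benchmark states satisfy this condition. Their mixing is also below the limits derived from charm decays at CHARM and BEBC [27].

Supernova limits on heavy neutrinos reach masses of several hundred MeV [28]. This motivates the masses in Eq. (13), which lie near the edge of the strongest such limits.

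The anomaly fixes the production rate of $N_1$ in $B$ decays, independently of its mixing. We can therefore estimate the signal at a 400 GeV proton beam dump. With $2.7\times10^{-7}$ $b\bar b$ pairs per proton [29] and $\mathcal B(b\to X\tau\nu)\simeq2.4\%$, each proton yields about $1.8\times10^{-9}$ sterile neutrinos.

Take a typical $B$ boost $\gamma\sim16$ and a rest-frame energy $E_*\sim1$ GeV. A small forward detector of solid angle $\Omega$ intercepts a fraction of about $\gamma^2\Omega/\pi$, at an energy of about $2\gamma E_*$. If $n_N$ sterile neutrinos are produced, the number decaying in a length $L$ is

$$n_{\rm dec}\sim n_N\,\frac{\gamma\,\Omega\,L\,m_1}{2\pi E_*\,c\tau_1}.\tag{32}$$

This is an order-of-magnitude estimate, before branching ratios and detection efficiencies.

For CHARM we use $2.4\times10^{18}$ protons, $\Omega\sim4\times10^{-5}$ and $L=35$ m. The benchmark gives about three decays, of which fewer than 4% are into $\nu e^+e^-$.

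For SHiP we use $6\times10^{20}$ protons, $\Omega\sim3\times10^{-3}$ and $L=50$ m, and obtain $10^4$–$10^5$ decays. Nucleosynthesis allows the lifetime to be only twice as long. SHiP should therefore test the model throughout its long-lived range.

## 6 Conclusions

We have calculated the Dirac neutrino mass generated by the LQ couplings that explain $R(D^{(*)})$ with a sterile neutrino. The result, Eqs. (4) and (5), is three to four orders of magnitude larger than the estimate in use since 2018, and has no zero as a function of the boundary scale. It limits a sterile neutrino below 0.45 eV to a contribution of at most 0.5% to $R(D^{(*)})$, and closes the last mass window of the minimal models in a standard cosmology. A light sterile neutrino can be kept only through a cancellation that no symmetry enforces. For $U_1$, this statement refers to the simplified model.

We have also given a combined explanation that needs no such cancellation. With two Dirac sterile neutrinos, $S_1$ fits $R(D^{(*)})$ and enhances $B\to K+\text{inv}$ with no one-loop contribution to $B_s$ mixing. It keeps the active neutrinos light, and its sterile states decay before nucleosynthesis.

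This model does not explain the lepton-universal shift of $C_9$ suggested by $b\to s\ell\ell$ data, and the $B\to K^*$ limit keeps it below the central value of the Belle II excess. Two checks remain: a recast of the ATLAS $\tau\nu+b$ search, and a determination of the $R(D^{(*)})$ acceptance for a 0.6 GeV neutrino. If the model passes them, our estimate indicates a large signal at SHiP.

## Appendix: Loop integrals

We use the measure $\int_p=(\mu^2e^{\gamma_E}/4\pi)^\epsilon\int d^dp/(2\pi)^d$. The massless bubble is

$$B(k^2)=\kappa\left(\frac{\mu^2}{k^2}\right)^\epsilon\frac{e^{\gamma_E\epsilon}\,\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}=\frac\kappa\epsilon\left(\frac{\mu^2}{k^2}\right)^\epsilon\left[1+2\epsilon+\Big(4-\frac{\pi^2}{12}\Big)\epsilon^2+\dots\right].\tag{A.1}$$

The remaining radial integration is a beta function:

$$T_s=\int_k\frac{(\mu^2/k^2)^s}{k^2(k^2+M^2)}=\kappa\,e^{(\epsilon+s)\ell}\,\frac{e^{\gamma_E\epsilon}\,\Gamma(1-\epsilon-s)\Gamma(\epsilon+s)}{\Gamma(2-\epsilon)}.\tag{A.2}$$

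The two cases that we need are

$$J=T_0=\frac{\kappa\,e^{\epsilon\ell}}\epsilon\left[1+\epsilon+\Big(1+\frac{\pi^2}{12}\Big)\epsilon^2+\dots\right],\qquad T_\epsilon=\frac{\kappa\,e^{2\epsilon\ell}}{2\epsilon}\left[1+\epsilon+\Big(1+\frac{7\pi^2}{12}\Big)\epsilon^2+\dots\right].\tag{A.3}$$

Multiplying $T_\epsilon$ by the $k$-independent factor in Eq. (A.1) gives $I$. Up to terms of order $\epsilon$,

$$\begin{aligned}I&=\kappa^2\left[\frac1{2\epsilon^2}+\frac{3/2+\ell}\epsilon+\ell^2+3\ell+\frac72+\frac{\pi^2}4\right],\\\frac{\kappa J}\epsilon&=\kappa^2\left[\frac1{\epsilon^2}+\frac{1+\ell}\epsilon+\frac{\ell^2}2+\ell+1+\frac{\pi^2}{12}\right].\end{aligned}\tag{A.4}$$

The finite part of the difference is $\kappa^2\left(\ell^2/2+2\ell+5/2+\pi^2/6\right)=\kappa^2P_S(\ell)$. This proves Eq. (15).

For the vector mediator, Feynman parametrisation gives the $\delta_{\mu\rho}$ coefficient of $\int_ll_\mu l_\rho/[l^4(k+l)^2]$ as

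$$\frac\kappa2\,e^{\gamma_E\epsilon}\,\Gamma(\epsilon)\int_0^1dx\,(1-x)\left[\frac{\mu^2}{x(1-x)k^2}\right]^\epsilon=\frac{B(k^2)}4.$$

The last equality follows from the symmetry $x\leftrightarrow1-x$. The $k_\mu k_\rho$ term is removed by $\Pi_{\mu\nu}$. Using $(\gamma\!\cdot\!l)\gamma_\mu(\gamma\!\cdot\!l)=2l_\mu\,\gamma\!\cdot\!l-l^2\gamma_\mu$ and $\gamma_\mu\gamma_\nu\Pi_{\mu\nu}=d-1$, we find

$$\int_l\frac{(\gamma\!\cdot\!l)\gamma_\mu(\gamma\!\cdot\!l)\gamma_\nu\,\Pi_{\mu\nu}}{l^4(k+l)^2}=-\frac{d-1}2\,B(k^2).\tag{A.5}$$

## References

[1] LHCb Collaboration, arXiv:2212.09152.

[2] Belle II Collaboration, arXiv:2311.14647.

[3] HFLAV, CKM 2025 average; see also G. Baltà, A. Crivellin, J. Matias and M. Novoa-Brunet, arXiv:2609.40072.

[4] P. Asadi, M. R. Buckley and D. Shih, arXiv:1804.04135.

[5] A. Greljo, D. J. Robinson, B. Shakya and J. Zupan, arXiv:1804.04642.

[6] D. J. Robinson, B. Shakya and J. Zupan, arXiv:1807.04753.

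[7] A. Azatov, D. Barducci, D. Ghosh, D. Marzocca and L. Ubaldi, arXiv:1807.10745.

[8] D. Bečirević, S. Fajfer, N. Košnik and L. Pavičić, arXiv:2410.23257.

[9] K. S. Babu and J. Julio, arXiv:1006.1092.

[10] K. S. Babu and X.-G. He, Mod. Phys. Lett. A4 (1989) 61; K. S. Babu, X.-G. He, M. Su and A. Thapa, arXiv:2205.09127.

[11] C.-H. Chen, C.-W. Chiang and L. M. G. de la Vega, arXiv:2503.22431.

[12] T. M. Ito and G. Prézeau, hep-ph/0410254.

[13] A. Abada et al., arXiv:2607.13142.

[14] A. J. Buras, J. Girrbach-Noe, C. Niehoff and D. M. Straub, arXiv:1409.4557.

[15] Belle Collaboration, arXiv:1702.03224.

[16] J. Albrecht, F. Bernlochner, A. Lenz and A. Rusov, arXiv:2402.04224.

[17] ATLAS Collaboration, arXiv:2606.02067.

[18] M. Endo, S. Iguro, T. Kretz and S. Mishima, arXiv:2603.15029.

[19] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B236 (1984) 221.

[20] S. Antusch and V. Maurer, arXiv:1306.6879.

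[21] KATRIN Collaboration, arXiv:2406.13516.

[22] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D34 (1986) 1642.

[23] K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, arXiv:1805.08567.

[24] A. D. Dolgov and F. L. Villante, hep-ph/0308083.

[25] T.-H. Yeh et al., arXiv:2601.22239; S. Goldstein and J. C. Hill, arXiv:2603.13226.

[26] A. Boyarsky, M. Ovchynnikov, O. Ruchayskiy and V. Syvolap, arXiv:2008.00749.

[27] I. Boiarska, A. Boyarsky, O. Mikulenko and M. Ovchynnikov, arXiv:2107.14685; R. Barouki, G. Marocco and S. Sarkar, arXiv:2208.00416.

[28] P. Carenza, G. Lucente, L. Mastrototaro, A. Mirizzi and P. D. Serpico, arXiv:2311.00033.

[29] SHiP Collaboration, arXiv:1811.00930.
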